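\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newenvironment{proof}{\begin{trivlist}\item[]{\bf Proof} }{\hfill $\Box$ \end{trivlist}}
\newenvironment{definition}{\begin{trivlist}\item[]{\bf Definition}\em }{\end{trivlist}}
\newenvironment{remark}{\begin{trivlist}\item[]{\bf Remark} }{\end{trivlist}}
\newenvironment{example}{\begin{trivlist}\item[]{\bf Example} }{\end{trivlist}}
\newenvironment{question}{\begin{trivlist}\item[]{\bf Question} }{\end{trivlist}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\vol}{\operatorname{vol}}

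\begin{document}

\title{A square root theorem for balanced classes on threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every balanced class on a compact K\"ahler threefold is the cup square of a distinguished big $(1,1)$-class, and that roots need not exist in any higher dimension. We deduce a birational version of Matsusaka's theorem for non-uniruled threefolds polarized by a movable curve class.
\end{abstract}

\section{Introduction}

Let $X$ be a compact K\"ahler manifold of dimension $n$. A {\em balanced class\/} on $X$ is the cohomology class of a closed, strictly positive $(n-1,n-1)$-form. When $X$ is projective, every class in the interior of the movable cone of curves is balanced, by Toma~\cite{toma}. Michelsohn~\cite{michelsohn} observed that a strictly positive $(n-1,n-1)$-form is the $(n-1)$-th power of a unique Hermitian form, but this root is usually not closed. We ask whether a root exists in cohomology: is every balanced class equal to $\alpha^{n-1}$ for a real $(1,1)$-class $\alpha$?

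Fu and Xiao~\cite{fx} proved that $\alpha\mapsto\alpha^{n-1}$ is injective on the K\"ahler cone, and that its image need not contain all balanced classes; see Greb and Toma~\cite{gt} for the corresponding map on the ample cone. Lehmann and Xiao~\cite{lx} reached the whole interior of the movable cone of a projective variety by replacing the cup product with the positive intersection product $\langle\alpha^{n-1}\rangle$. That product is defined by discarding base loci, so it depends on more than the cohomology ring. In this article we keep the cup product, and answer the question in every dimension.

Let $\cE\subset\HH^{1,1}(X,\RR)$ be the pseudoeffective cone, i.e., the cone of classes of closed positive currents, and let
$$\cB:=\{\gamma\in\HH^{n-1,n-1}(X,\RR)\mid \gamma\cdot\xi>0\mbox{ for all }\xi\in\cE\backslash\{0\}\}$$
be the interior of its dual. Every balanced class lies in $\cB$. We prove the following.

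\begin{theorem}
\label{main}
Let $X$ be a compact K\"ahler threefold with a K\"ahler class $\omega$, and put
$$\cR:=\{\alpha\in\HH^{1,1}(X,\RR)\mid \alpha^2\in\cB\mbox{ and }\alpha\omega\in\cB\}.$$
Then
\begin{enumerate}
\item $\cR$ is an open convex cone, which contains the K\"ahler cone and does not depend on $\omega$,
\item every $\alpha\in\cR$ is big, and $0<\alpha^3\leq\vol(\alpha)\leq 3\alpha^3$,
\item every $\alpha\in\cR$ satisfies the hard Lefschetz theorem and the Hodge-Riemann relations on $\HH^*(X,\CC)$,
\item the map $\alpha\mapsto\alpha^2$ is a real analytic diffeomorphism from $\cR$ onto $\cB$.
\end{enumerate}
In particular, every balanced class on $X$ is a square. On the other hand, for each $n\geq 4$ there is a smooth projective $n$-fold with a balanced class that is not the $(n-1)$-th power of any real class.
\end{theorem}

A root for the cup product solves a system of quadratic equations with topological coefficients. So a balanced class determines its root up to finitely many choices, whatever the complex structure may be. This lets us use a curve class as a polarization in boundedness problems.

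\begin{theorem}
\label{bounded}
Fix a lattice $\Lambda$ with a symmetric trilinear form, an element $\kappa\in\Lambda$, and a linear form $\gamma:\Lambda\rightarrow\RR$. Consider smooth projective threefolds $X$ that are not uniruled, and for which there is an isomorphism $\mathrm{NS}(X)/\mathrm{torsion}\cong\Lambda$ identifying
\begin{enumerate}
\item the intersection form with the given trilinear form,
\item $K_X$ with $\kappa$,
\item some class in the interior of the movable cone of curves with $\gamma$.
\end{enumerate}
These threefolds are birationally bounded, i.e., they are birational to members of finitely many algebraic families.
\end{theorem}

The proof of Theorem~\ref{main} is a continuity argument. Every pseudoeffective class is a sum of classes $\tau$ for which the quadratic form $\xi\mapsto\tau\xi^2$ has one positive eigenvalue, and $\cR$ is the intersection of the positive cones of these forms. Morse inequalities show that a class $\alpha\in\cR$ is big, so $\alpha$ is itself such a sum, with one K\"ahler summand. This forces multiplication by $\alpha$ to be injective on $\HH^{1,1}$, so squaring is an open embedding of $\cR$ in $\cB$. The Hodge index inequality for $\alpha$ then bounds $\alpha$ in terms of $\alpha^2$, which shows that the image is closed.

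Two of these steps have precedents. Proving non-degeneracy by summing Hodge index inequalities on divisors goes back to Alexandrov's proof of the Alexandrov-Fenchel inequality; see McMullen~\cite{mcmullen} and Shenfeld and van Handel~\cite{svh}. For rational classes, the lower bound on the volume is close to the vanishing theorems of K\"uronya~\cite{kuronya}, and similar bigness criteria appear for Calabi-Yau threefolds in Lemma~2.2 of~\cite{cy1} and Lemma~3.3 of~\cite{cy2}. The main new assertion is the surjectivity in part~4.

Theorem~\ref{bounded} is an analogue of the theorem of Koll\'ar and Matsusaka~\cite{km}, where the polarization is an integral ample divisor. When $K_X$ is trivial, boundedness without any polarization is the subject of Wilson's article~\cite{wilson} and of~\cite{cy1,cy2}, and we claim nothing new in that case.

\section{Estimating the volume}

This section establishes parts 1 and 2 of Theorem~\ref{main}. Until Section~4, $X$ is a compact connected K\"ahler threefold and $\omega$ is a fixed K\"ahler class. We write $\HH^{p,p}$ for $\HH^{p,p}(X,\RR)$ and identify $\HH^{3,3}$ with $\RR$. The cone $\cE$ is closed and convex, contains no line, and has the big cone as its interior. Hence $\cB$ is an open convex cone whose dual is $\cE$. It contains the product of any two K\"ahler classes.

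\subsection{Hyperbolic classes}

We will use the following elementary facts repeatedly. The quadratic form is allowed to be degenerate.

\begin{lemma}
\label{quadratic}
Let $q$ be a real quadratic form with at most one positive eigenvalue, and suppose that $q(u)>0$. Put
$$C(q,u):=\{v\mid q(v)>0\mbox{ and }q(u,v)>0\}.$$
\begin{enumerate}
\item We have $q\leq 0$ on $u^{\perp}$, and $q(u,v)^2\geq q(u)q(v)$ for all $v$.
\item The set $C(q,u)$ is a convex cone, and the connected components of $\{q>0\}$ are $\pm C(q,u)$.
\item We have $q(v,w)>0$ for all $v,w\in C(q,u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A positive vector in $u^{\perp}$ would span a positive definite plane with $u$. So $\sqrt{-q}$ is a seminorm on $u^{\perp}$. Write $v=au+v_0$ with $v_0\in u^{\perp}$. Then $q(v)\leq a^2q(u)$, which is the inequality in part~1. Moreover, $v\in C(q,u)$ if and only if $a\sqrt{q(u)}>\sqrt{-q(v_0)}$. Parts 2 and 3 follow from the triangle and Cauchy-Schwarz inequalities on $u^{\perp}$.
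\end{proof}

For $\tau\in\HH^{1,1}$, let $q_{\tau}$ be the form $q_{\tau}(\xi,\eta)=\tau\xi\eta$ on $\HH^{1,1}$.

\begin{definition}
A class $\tau\in\cE\backslash\{0\}$ is hyperbolic if $q_{\tau}$ has at most one positive eigenvalue. Since $q_{\tau}(\omega)>0$, we may then put $C_{\tau}:=C(q_{\tau},\omega)$.
\end{definition}

By the Hodge index theorem, a K\"ahler class is hyperbolic and its form is non-degenerate.

\begin{lemma}
\label{sum}
Every non-zero pseudoeffective class is a finite sum of hyperbolic classes.
\end{lemma}

\begin{proof}
Boucksom's divisorial Zariski decomposition~\cite{boucksom04} writes a pseudoeffective class as a finite sum
$$Z+\sum_j a_j[S_j],$$
where the $S_j$ are prime divisors, $a_j>0$, and $Z$ is modified nef. The last condition means that $Z$ is a limit of classes $\nu_*\tilde{\omega}$, where $\nu:\tilde{X}\rightarrow X$ is a smooth modification and $\tilde{\omega}$ is a K\"ahler class on $\tilde{X}$.

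Let $\tilde{S}_j$ be a resolution of $S_j$; it is a compact K\"ahler surface. The form $q_{[S_j]}$ is the pullback of the intersection form on $\HH^{1,1}(\tilde{S}_j,\RR)$, so it has at most one positive eigenvalue. Similarly, $q_{\nu_*\tilde{\omega}}$ is the pullback of $q_{\tilde{\omega}}$ under $\nu^*$. Having at most one positive eigenvalue is a closed condition, so $Z$ is either zero or hyperbolic.
\end{proof}

\begin{lemma}
\label{cone}
We have $\cR=\bigcap_{\tau}C_{\tau}$, where $\tau$ runs over all hyperbolic classes. The set $\cR$ is an open convex cone, which contains the K\"ahler cone and does not depend on $\omega$.
\end{lemma}

\begin{proof}
By Lemma~\ref{sum}, a class in $\HH^{2,2}$ lies in $\cB$ if and only if it is positive on every hyperbolic class. Applying this to $\alpha^2$ and $\alpha\omega$ gives the first statement. Each $C_{\tau}$ is a convex cone containing all K\"ahler classes. By Lemma~\ref{quadratic} it is the component of $\{q_{\tau}>0\}$ that contains the K\"ahler cone, so it does not depend on $\omega$. Finally, $\cR$ is open by its definition, because $\cB$ is open.
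\end{proof}

\subsection{Morse inequalities}

We need the following properties of the volume of a $(1,1)$-class, all proved by Boucksom~\cite{boucksom02}.
\begin{itemize}
\item The volume is a continuous function on $\HH^{1,1}$, positive on big classes and zero elsewhere. It is homogeneous of degree three, equals $\alpha^3$ when $\alpha$ is nef, and agrees with the usual volume for line bundles.
\item It is preserved by pullback under modifications, and it does not decrease when a pseudoeffective class is added.
\item (Fujita approximation.) If $\alpha$ is big and $\epsilon>0$, there is a smooth modification $\nu:\tilde{X}\rightarrow X$ with $\nu^*\alpha=P+[N]$, where $P$ is a K\"ahler class, $N$ is an effective $\RR$-divisor, and $P^3\geq\vol(\alpha)-\epsilon$.
\item It is upper semicontinuous in smooth families of compact K\"ahler manifolds, with the class allowed to vary.
\end{itemize}

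\begin{theorem}[Witt Nystr\"om~\cite{wn}, Lin~\cite{lin}]
\label{morse}
If $\eta$ and $\theta$ are nef classes on a compact K\"ahler threefold $Y$, then
$$\vol(\eta-\theta)\geq\eta^3-3\eta^2\theta.$$
\end{theorem}

\begin{proof}
For projective $Y$ this is the main theorem of~\cite{wn}. The general case follows by a standard approximation. By continuity we may assume that $\eta$ and $\theta$ are K\"ahler. Lin~\cite{lin} proved that every compact K\"ahler threefold has a deformation containing a sequence of projective fibres $Y_k$ that converges to the central fibre. We may take the base to be smooth, after resolving it and passing to a subsequence. The $(1,1)$-parts $\eta_k$ and $\theta_k$ of $\eta$ and $\theta$ on $Y_k$ converge to $\eta$ and $\theta$, and they are K\"ahler for large $k$. By upper semicontinuity,
$$\vol(\eta-\theta)\geq\limsup_k\vol(\eta_k-\theta_k)\geq\lim_k(\eta_k^3-3\eta_k^2\theta_k)=\eta^3-3\eta^2\theta.$$
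\end{proof}

In the next lemma $\alpha$ need not be nef.

\begin{lemma}
\label{slope}
Let $\alpha$ be a big class with $\alpha\omega\in\cB$. Then for all $t\geq 0$
$$\vol(\alpha-t\omega)\geq\vol(\alpha)-3t\,\alpha^2\omega.$$
\end{lemma}

\begin{proof}
Choose a Fujita approximation $\nu^*\alpha=P+[N]$ with $P^3\geq\vol(\alpha)-\epsilon$. We have
$$\alpha^2\omega-P^2\cdot\nu^*\omega=(\nu^*\alpha+P)\cdot[N]\cdot\nu^*\omega=\alpha\omega\cdot[\nu_*N]+P\cdot\nu^*\omega\cdot[N].$$
The first term on the right is non-negative because $\alpha\omega\in\cB$. The second is non-negative because $P$ and $\nu^*\omega$ are nef. Applying Theorem~\ref{morse} on $\tilde{X}$ now gives
\begin{align*}
\vol(\alpha-t\omega) & \geq \vol(P-t\nu^*\omega) \\
 & \geq P^3-3t\,P^2\cdot\nu^*\omega \\
 & \geq \vol(\alpha)-\epsilon-3t\,\alpha^2\omega.
\end{align*}
Let $\epsilon$ tend to zero.
\end{proof}

Both bounds on the volume come from this one inequality.

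\begin{proposition}
\label{volume}
Every $\alpha\in\cR$ is big, and $0<\alpha^3\leq\vol(\alpha)\leq 3\alpha^3$.
\end{proposition}

\begin{proof}
For $t\geq 0$ the class $\alpha_t:=\alpha+t\omega$ lies in $\cR$, by Lemma~\ref{cone}. Let $I$ be the set of $t\geq 0$ for which $\alpha_t$ is big. It is an interval, unbounded above and open in $[0,\infty)$.

Take $s\in I$, choose $T>s$ such that $\alpha_T$ is K\"ahler, and choose a partition $s=s_0<\cdots<s_m=T$. Applying Lemma~\ref{slope} to each $\alpha_{s_j}$ and adding the results, we find
$$\vol(\alpha_s)\geq\alpha_T^3-3\sum_{j=1}^m(s_j-s_{j-1})\,\alpha_{s_j}^2\omega.$$
As the mesh tends to zero, this becomes
\begin{equation}
\label{lower}
\vol(\alpha_s)\geq\alpha_T^3-3\int_s^T\alpha_t^2\omega\,dt=\alpha_s^3.
\end{equation}

Let $r=\inf I$. The class $\alpha_r$ is pseudoeffective. It is non-zero because its square lies in $\cB$. Therefore $\alpha_r^3=\alpha_r^2\cdot\alpha_r>0$. By continuity, (\ref{lower}) also holds for $s=r$, so $\alpha_r$ is big. Since $I$ is open in $[0,\infty)$, we must have $r=0$. Thus $\alpha$ is big and $\vol(\alpha)\geq\alpha^3>0$.

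For the upper bound, take $t=\alpha^3/(\alpha^2\omega)$. Then $\alpha^2\cdot(\alpha-t\omega)=0$. As $\alpha^2\in\cB$, the class $\alpha-t\omega$ is not big. Lemma~\ref{slope} therefore reads $0\geq\vol(\alpha)-3\alpha^3$.
\end{proof}

\section{Square roots}

We now study the map
$$Q:\cR\rightarrow\cB,\qquad Q(\alpha)=\alpha^2.$$
We show first that it is an open embedding, and then that it is onto. The last subsection derives Theorem~\ref{bounded}.

\subsection{Injectivity}

\begin{proposition}
\label{lefschetz}
Every $\alpha\in\cR$ satisfies the hard Lefschetz theorem and the Hodge-Riemann relations. In particular, $q_{\alpha}$ is non-degenerate of signature $(1,h^{1,1}-1)$.
\end{proposition}

\begin{proof}
We begin with $\HH^{1,1}$. By Proposition~\ref{volume}, the class $\alpha-\epsilon\omega$ is big for small $\epsilon>0$. By Lemma~\ref{sum} we can write
$$\alpha=\tau_0+\tau_1+\cdots+\tau_m$$
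with every $\tau_j$ hyperbolic and $\tau_0=\epsilon\omega$. Suppose that $\xi\in\HH^{1,1}$ satisfies $\alpha\xi=0$ in $\HH^{2,2}$. For each $j$ we have
$$q_{\tau_j}(\alpha,\xi)=0\qquad\mbox{and}\qquad q_{\tau_j}(\alpha)=\alpha^2\tau_j>0.$$
Lemma~\ref{quadratic} gives $q_{\tau_j}(\xi)\leq 0$. These numbers add up to $\alpha\xi^2=0$, so they all vanish. But $q_{\tau_0}$ is non-degenerate, so it is negative definite on the orthogonal complement of $\alpha$. Hence $\xi=0$.

Next let $\sigma$ be a non-zero holomorphic two-form. Then $\sigma\wedge\bar{\sigma}$ is a non-zero, smooth, closed, positive $(2,2)$-form. The big class $\alpha$ contains a K\"ahler current, so $\alpha\cdot[\sigma\wedge\bar{\sigma}]>0$. Thus multiplication by $\alpha$ is injective on $\HH^{2,0}$ and on $\HH^{0,2}$.

If $\varphi$ is a non-zero holomorphic one-form, then $[i\varphi\wedge\bar{\varphi}]\in\cE\backslash\{0\}$, and so $\alpha^2\cdot[i\varphi\wedge\bar{\varphi}]>0$. Thus multiplication by $\alpha^2$ is injective on $\HH^{1,0}$ and on $\HH^{0,1}$. Together with $\alpha^3>0$ and Poincar\'e duality, this proves hard Lefschetz.

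Since hard Lefschetz holds at every point of $\cR$, the primitive subspaces of each bidegree form a vector bundle over $\cR$, on which the Hodge-Riemann Hermitian form is non-degenerate. Its signature is constant because $\cR$ is connected. At $\omega$ it is definite of the required sign.
\end{proof}

\begin{corollary}
\label{embedding}
The map $Q$ is a real analytic diffeomorphism onto an open subset of $\cB$.
\end{corollary}

\begin{proof}
The derivative of $Q$ at $\alpha$ is multiplication by $2\alpha$, which is an isomorphism from $\HH^{1,1}$ to $\HH^{2,2}$. If $Q(\alpha)=Q(\beta)$ then $(\alpha+\beta)(\alpha-\beta)=0$. Since $\alpha+\beta\in\cR$, it follows that $\alpha=\beta$.
\end{proof}

\subsection{Surjectivity}

\begin{proposition}
\label{onto}
The image of $Q$ is $\cB$.
\end{proposition}

\begin{proof}
The image is non-empty and open, and $\cB$ is connected. So it suffices to show that the image is closed in $\cB$. Let $\alpha_k\in\cR$, and suppose that $\alpha_k^2$ converges to $\gamma\in\cB$.

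Choose a norm $|\cdot|$ on $\HH^{1,1}$. The intersection of $\cE$ with the unit sphere is compact, so there is a $c>0$ such that for all large $k$
$$\alpha_k^2\xi\geq c|\xi|\qquad\mbox{and}\qquad\omega^2\xi\geq c|\xi|\qquad\mbox{for all }\xi\in\cE.$$
By Proposition~\ref{volume} we may take $\xi=\alpha_k$. By Proposition~\ref{lefschetz} we may apply Lemma~\ref{quadratic} to $q_{\alpha_k}$, with $u=\alpha_k$ and $v=\omega$. Together these give
$$c^2|\alpha_k|^2\leq(\alpha_k^3)(\alpha_k\omega^2)\leq(\alpha_k^2\omega)^2.$$
The right hand side converges to $(\gamma\omega)^2$. Hence a subsequence of the $\alpha_k$ converges to a class $\alpha$, and $\alpha^2=\gamma$.

Let $\tau$ be hyperbolic. Then $q_{\tau}(\alpha)=\gamma\tau>0$, so $\alpha$ lies in one of the disjoint open sets $\pm C_{\tau}$. As $\alpha$ is a limit of points of $C_{\tau}$, it lies in $C_{\tau}$. By Lemma~\ref{cone}, $\alpha\in\cR$.
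\end{proof}

Parts 1 to 4 of Theorem~\ref{main} are now proved. The statement about higher dimensions is proved in Subsection~4.1.

Suppose that $X$ is projective. Let $N^1\subset\HH^{1,1}$ and $N_1\subset\HH^{2,2}$ be the real spans of the classes of divisors and of curves; these spaces are dual to each other. The movable cone in $N_1$ is the closed convex cone generated by the classes $\nu_*(A_1A_2)$, where $A_1$ and $A_2$ are ample on a smooth modification $\nu$ of $X$ (see Boucksom, Demailly, P\u{a}un, and Peternell~\cite{bdpp}).

\begin{corollary}
\label{algebraic}
If $X$ is projective, then every class $\gamma$ in the interior of the movable cone is the square of a unique class $\alpha\in\cR\cap N^1$. Multiplication by $\alpha$ is an isomorphism from $N^1$ to $N_1$.
\end{corollary}

\begin{proof}
Movable classes are non-negative on $\cE$, and $\gamma-\epsilon H^2$ is movable for $H$ ample and $\epsilon>0$ small. So $\gamma\in\cB\cap N_1$.

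For any $\alpha\in\cR\cap N^1$, multiplication by $\alpha$ maps $N^1$ injectively to $N_1$, and hence bijectively. Therefore $Q(\cR\cap N^1)$ is a non-empty open subset of the convex set $\cB\cap N_1$. It is also closed, since $Q:\cR\rightarrow\cB$ is a homeomorphism. So it is all of $\cB\cap N_1$.
\end{proof}

\begin{example}
Let $X$ be a smooth projective toric threefold, with primitive ray generators $u_i$ and invariant divisors $D_i$. The classes in $\cB$ correspond to the relations $\sum a_iu_i=0$ with all $a_i>0$. A divisor class $\alpha$ corresponds to a virtual polytope supported on the fan of $X$, and $\alpha^2D_i$ is twice the signed lattice area of its $i$-th face. So any positive face areas that satisfy the closing condition are realized by a virtual polytope on the given fan. Minkowski's theorem realizes them by a convex polytope, but with no control of the normal fan.
\end{example}

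\subsection{Boundedness}

Surjectivity of $Q$ gives a test for pseudoeffectivity: a class $\xi$ lies in $\cE$ if and only if $\beta^2\xi\geq 0$ for all $\beta\in\cR$. We use this to compare an arbitrary class with a root.

\begin{definition}
Fix $\alpha\in\cR$. Write $\eta\in\HH^{1,1}$ as $a\alpha+\eta_0$ with $\alpha^2\eta_0=0$, and define a norm by
$$\|\eta\|:=|a|+\sqrt{-\alpha\eta_0^2/\alpha^3}.$$
For $\xi\in\HH^{1,1}$, let $\xi^{\prime}\in\HH^{1,1}$ be the unique class with $\alpha\xi^{\prime}=\xi^2$, and put
$$\lambda(\xi):=2\|\xi\|+\sqrt{\|\xi^{\prime}\|}.$$
\end{definition}

\begin{proposition}
\label{dominate}
For every $\xi\in\HH^{1,1}$, both classes $\lambda(\xi)\alpha\pm\xi$ are pseudoeffective.
\end{proposition}

\begin{proof}
We may assume that $\xi\neq 0$. Let $\beta\in\cR$. Both $\alpha$ and $\beta$ are big with squares in $\cB$, so $\alpha^2\beta>0$ and $\alpha\beta^2>0$. If we write $\beta=b\alpha+\beta_0$ with $\alpha^2\beta_0=0$, these inequalities say that $b>0$ and $-\alpha\beta_0^2<b^2\alpha^3$. The form $-q_{\alpha}$ is positive definite on the orthogonal complement of $\alpha$. So for $\eta=a\alpha+\eta_0$ as above, the Cauchy-Schwarz inequality gives
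$$|\alpha\beta\eta|\leq|a|\,b\,\alpha^3+b\sqrt{\alpha^3}\sqrt{-\alpha\eta_0^2}=\|\eta\|\,\alpha^2\beta.$$

Suppose that $|t|\lambda(\xi)<1$. Then $t^2\|\xi^{\prime}\|\leq|t|\sqrt{\|\xi^{\prime}\|}$, and therefore
\begin{align*}
q_{\beta}(\alpha+t\xi) & = \alpha^2\beta+2t\,\alpha\beta\xi+t^2\alpha\beta\xi^{\prime} \\
 & \geq \bigl(1-|t|\lambda(\xi)\bigr)\,\alpha^2\beta \;>\;0.
\end{align*}
So all of these classes $\alpha+t\xi$ lie in the same component of $\{q_{\beta}>0\}$ as $\alpha$. By Proposition~\ref{lefschetz} and Lemma~\ref{quadratic}, that component is $C(q_{\beta},\beta)$, because $q_{\beta}(\beta,\alpha)>0$. Hence
$$\beta^2\cdot(\alpha+t\xi)=q_{\beta}(\beta,\alpha+t\xi)>0.$$
By Proposition~\ref{onto}, $\beta^2$ runs over all of $\cB$, so $\alpha+t\xi\in\cE$. Now let $t$ tend to $\pm 1/\lambda(\xi)$.
\end{proof}

\begin{remark}
Propositions~\ref{volume} and~\ref{dominate} give
$$\vol(K_X)\leq 3\lambda(K_X)^3\alpha^3.$$
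The right hand side is computed from $\alpha$ and $c_1(X)$ in the real cohomology ring. By Proposition~\ref{lefschetz}, $\alpha$ is a simple solution of the equation $\alpha^2=\gamma$ on $\HH^2(X,\RR)$, and there are at most $2^{b_2}$ such solutions. So the canonical volume of a compact K\"ahler threefold is bounded in terms of its cohomology ring, its first Chern class, and any one balanced class.
\end{remark}

We will pass from volumes to maps by means of the following result, which is the case of smooth threefolds in Theorem~1.3 of~\cite{birkar}.

\begin{theorem}[Birkar~\cite{birkar}]
\label{birkar}
There is an integer $m$ with the following property. If $X$ is a smooth projective threefold, $L$ is a big Cartier divisor on $X$, and both $K_X$ and $L-K_X$ are pseudoeffective, then $|mL|$ defines a birational map.
\end{theorem}

\begin{proof}{\bf (of Theorem~\ref{bounded})}
Let $\rho$ be the rank of $\Lambda$, and identify $N^1$ with $\Lambda_{\RR}$. By Corollary~\ref{algebraic}, we have $\gamma=\alpha^2$ for some $\alpha\in\cR\cap\Lambda_{\RR}$. This is a fixed system of $\rho$ quadratic equations in $\rho$ unknowns, and its Jacobian at $\alpha$ is invertible. By B\'ezout's theorem there are at most $2^{\rho}$ possibilities for $\alpha$. We may therefore treat $\alpha$ as fixed.

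If $\xi\in\Lambda_{\RR}$ then $\xi^{\prime}\in\Lambda_{\RR}$, again by Corollary~\ref{algebraic}. So the restriction of $\lambda$ to $\Lambda_{\RR}$ is a continuous function that depends only on $\alpha$ and the trilinear form. Choose a bounded fundamental domain $\Pi$ for $\Lambda$ in $\Lambda_{\RR}$, and a number $k$ with
$$k>\lambda(\xi)\qquad\mbox{and}\qquad k>\lambda(\xi-\kappa)\qquad\mbox{for all }\xi\in\Pi.$$
Then choose $\xi\in\Pi$ such that $k\alpha+\xi\in\Lambda$. None of these choices depends on $X$.

Let $L$ be a divisor on $X$ with class $k\alpha+\xi$. Since $\alpha$ is big, Proposition~\ref{dominate} shows that $L$, $L-K_X$, and $2k\alpha-L$ are all big. By Proposition~\ref{volume},
$$\vol(L)\leq\vol(2k\alpha)\leq 24k^3\alpha^3.$$
As $X$ is not uniruled, $K_X$ is pseudoeffective by~\cite{bdpp}. Theorem~\ref{birkar} shows that $|mL|$ maps $X$ birationally onto a non-degenerate threefold $Y\subset\PP^r$. Its degree satisfies
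$$\deg Y\leq\vol(mL)\leq 24m^3k^3\alpha^3,$$
and $r\leq\deg Y+2$. The threefolds $Y$ are therefore parametrized by finitely many Chow varieties.
\end{proof}

\section{The hypotheses}

\subsection{Dimension three}

The next proposition is the final assertion of Theorem~\ref{main}.

\begin{proposition}
Let $n\geq 4$, and let $X$ be the projective bundle of one-dimensional quotients of $\cO\oplus\cO(1)^{\oplus(n-2)}$ over $\PP^2$. Then $X$ has a balanced class that is not of the form $\alpha^{n-1}$ with $\alpha\in\HH^2(X,\RR)$.
\end{proposition}

\begin{proof}
Let $h$ be the pullback of the class of a line, and write the tautological class as $e+h$. The classes $h$ and $e$ form a basis of $\HH^2(X,\RR)$. The variety $X$ is toric, and its invariant divisors have classes $h$, $e$, and $e+h$. So $\cE$ is generated by $h$ and $e$. By~\cite{bdpp} and~\cite{toma}, every class $\gamma$ with $\gamma h>0$ and $\gamma e>0$ is balanced.

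The relations $h^3=0$ and $e^{n-2}(e+h)=0$ give
$$h^2e^{n-2}=1,\qquad he^{n-1}=-1,\qquad e^n=1.$$
For $\alpha=xh+ye$ we therefore have
\begin{align*}
\alpha^{n-1}h & = y^{n-3}\bigl((n-1)xy-y^2\bigr), \\
\alpha^{n-1}e & = y^{n-3}\Bigl(\tbinom{n-1}{2}x^2-(n-1)xy+y^2\Bigr).
\end{align*}
The quadratic form in the second line has discriminant $(n-1)(3-n)<0$, so it is positive definite. Hence there is a constant $C$ such that $|\alpha^{n-1}h|\leq C|\alpha^{n-1}e|$ for all $\alpha$. Any class with $\gamma h>C\gamma e>0$ is balanced and has no root.
\end{proof}

When $n=4$, the ratio $\alpha^3h/\alpha^3e$ is at most $3$. So the integral class with $\gamma h=4$ and $\gamma e=1$ is not a cube.

\subsection{The K\"ahler condition}

Alessandrini and Bassanelli~\cite{ab} proved that every compact complex manifold bimeromorphic to a K\"ahler manifold has balanced classes. Theorem~\ref{main} does not extend to these manifolds.

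\begin{example}
Following Oguiso~\cite{oguiso}, take a smooth complete intersection of type $(2,4)$ in $\PP^5$ containing a conic with normal bundle $\cO(-1)^{\oplus 2}$, and flop the conic. The result is a Moishezon threefold with $b_2=1$. The transform $H$ of a hyperplane section has $H^3=8-2^3=0$, so every class in $\HH^2(X,\RR)$ has square zero. A balanced class is positive on $H$, so it is not a square.
\end{example}

\subsection{The choice of root}

The distinguished root need not be nef, and the condition $\alpha\omega\in\cB$ cannot be replaced by bigness of $\alpha$.

\begin{example}
Let $X$ be the projective bundle of quotients of $\cO\oplus\cO(1)^{\oplus 2}$ over $\PP^1$. Let $h$ be the class of a fibre, and write the tautological class as $e+h$. For $\alpha=xh+ye$ we have $\alpha^2h=y^2$ and $\alpha^2e=2xy-y^2$. The K\"ahler cone is $x>y>0$, whereas $\cR$ is the cone $2x>y>0$. So $\cR$ extends past the wall $x=y$, where a curve is flopped.
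\end{example}

\begin{example}
On the blow-up of $\PP^3$ at a point, the ample class $2H-E$ and the big class $2H+E$ have the same square. The second class has cube $9$ and volume $8$, and its form $q_{2H+E}$ is positive definite. So parts 2 and 3 of Theorem~\ref{main} both fail for this root.
\end{example}

\subsection{Uniruled threefolds}

Theorem~\ref{bounded} falls short of a full analogue of Matsusaka's theorem in two ways: it excludes uniruled threefolds, and it bounds $X$ only up to birational equivalence. The first restriction enters only through Theorem~\ref{birkar}. For uniruled threefolds the argument still gives finitely many classes in $\Lambda$, one of which is represented on each $X$ by a big divisor of bounded volume.

\begin{question}
Do all smooth projective threefolds that satisfy conditions 1 to 3 of Theorem~\ref{bounded} form a bounded family?
\end{question}

\end{document}
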